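\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ha}{\frac{1}{2}}
\newcommand{\se}{\frac{1}{16}}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf A short construction of $\Z[\ha]$-forms of\\[2pt]
framed vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong, Lam and Ren proved that every framed vertex operator algebra over $\C$
has a $\Z[\ha]$-form, and that this form yields a framed vertex operator
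algebra over any algebraically closed field of characteristic different from
$2$ and $7$. We give a short proof of this theorem. It needs neither the
representation theory of code vertex operator algebras nor the construction
of intertwining operators between twisted modules. The form obtained is
self-dual, so its reduction is simple in every odd characteristic.
\end{abstract}

\section{Introduction}

This paper is concerned with the following theorem of Dong, Lam and Ren
\cite[Theorem 13.2]{DLR}: a framed vertex operator algebra $V$ over $\C$ has a
form $V_\D$ over $\D=\Z[\ha]$, and $\F\otimes_\D V_\D$ is a framed vertex
operator algebra whenever $\F$ is an algebraically closed field with
$\ch\F\ne2,7$. We give a simpler proof, and show in addition that $V_\D$ can
be taken to be self-dual (Theorem \ref{main}).

Framed vertex operator algebras originate in the study of the moonshine module
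in \cite{DMZ}, and their general theory was developed in \cite{DGH,M,LY}. Such
an algebra has two binary codes $C$ and $D$ and a grading
$V=\bigoplus_{d\in D}V^d$, where $V^0$ is the code vertex operator algebra of
$C$. Forms of the moonshine module over $\D$ and over $\Z$ were obtained in
\cite{BR,DG,C}. McRae \cite{Mc} proposed assembling an integral form of a framed
vertex operator algebra from forms of modules for the frame, and pointed out
the main obstacle: the intertwining operators need not preserve these forms.

The proof in \cite{DLR} overcomes this obstacle over $\D$ in three stages. The
irreducible $V^0$-modules are classified and realized in twisted fermionic
Fock spaces. The description of self-dual simple currents in \cite{LY} is then
used to find a $\D$-form of each $V^d$. Finally, intertwining operators among
the twisted Fock spaces are constructed and shown to be defined over $\D$. The
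assertion about $\F$ also depends on the fact that the even part of one free
fermion is generated by its Virasoro vector if $\ch\F\neq2,7$. This was stated
in \cite{DR}, and a gap in the proof was filled in \cite[Theorem 5.1]{DLR} by
a long case analysis.

Our proof rests on three observations. First, a double cover of $C$ acts by
isometries on the multiplicity space of the frame, and linear algebra provides
unit vectors whose orbits are orthonormal up to sign. These orbits give a
self-dual form $R$ of $V^0$ and an $R$-module $M$ in each $V^d$. Second,
$M\cdot M=R$ by the invariance of the bilinear form. Multiplication by $M$ is
therefore a self-adjoint involution on the set of $R$-submodules of $V$, and it
follows formally that products of such modules make up a self-dual form of
$V$. No product of two different $V^d$ has to be computed. Third, the case
analysis for the free fermion can be replaced by a single polynomial identity.
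Apart from vertex algebra calculus and the invariant bilinear form, we use only
the fermionic realization of the modules $L(\ha,h)$ over $\C$ and the basic
facts on frames listed in Section 5.

Several ideas are borrowed. The fermionic $\D$-forms, and the reduction to
quadratic vectors in Section 4, come from \cite{DR,DLR}. Defining $V_\D$ by
multiplying modules attached to a basis of $D$ is the last step of \cite{DLR}.
Carnahan \cite[Section 2]{C} builds self-dual forms of graded vertex operator
algebras from self-dual forms of generating subalgebras, and Section 6 is close
to his argument in spirit. Double covers of codes appear in \cite{M,LY}, and
Lemma \ref{orbit} is a variant of the usual construction of representations of
extraspecial $2$-groups (cf.\ \cite[Chapter 5]{FLM}).

Here is the plan of the paper. Section 2 contains two general lemmas on forms.
Section 3 recalls the free fermion, and Section 4 shows that its even part is
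$L(\ha,0)_\F$ if $\ch\F\neq 2,7$. The modules $R$ and $M$ are constructed in
Section 5, and the theorem is proved in Section 6.

Throughout, $\D=\Z[\ha]$ and $\F$ is a field with $\ch\F\ne2$, not necessarily
algebraically closed.

\section{Basics}

We follow \cite{FHL,LL} for vertex operator algebras over $\C$ and \cite{DR}
for those over $\D$ and $\F$. In this section $V=\bigoplus_{n\geq0}V_n$ is a
vertex operator algebra over $\C$ with $V_0=\C\vac$. We assume that it has a
nondegenerate symmetric bilinear form with $(\vac,\vac)=1$ which is invariant:
\begin{equation}\label{inv}
(Y(u,z)v,w)=(v,Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})w).
\end{equation}
The adjoint of an operator $X$ is denoted by $X^*$; thus $L(n)^*=L(-n)$.

For $\D$-submodules $P,Q$ of $V$, let $P\cdot Q$ be the $\D$-span of the
vectors $u_nv$, and $(P,Q)$ the $\D$-span of the numbers $(u,v)$, where
$u\in P$, $v\in Q$ and $n\in\Z$. We call $P$ \emph{stable} if it is graded and
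preserved by $L(\pm1)^k/k!$ for all $k\geq0$.

\begin{lem}\label{product}
Let $P,Q,S$ be $\D$-submodules of $V$.

(1) $P\cdot(Q\cdot S)=(P\cdot Q)\cdot S=Q\cdot(P\cdot S)$.

(2) If $P$ is stable, then $(P\cdot Q,S)=(Q,P\cdot S)$.
\end{lem}
\begin{proof}
The formulas in \cite[Propositions 4.5.7 and 4.5.8]{LL}, which come from weak
associativity and weak commutativity, express $u_pv_qw$ as a $\Z$-linear
combination of vectors $(u_sv)_tw$, and also as one of vectors $v_su_tw$.
Conversely, by the Jacobi identity, $(u_sv)_tw$ is a $\Z$-linear combination
of vectors $u_pv_qw$ and $v_pu_qw$. This proves (1). Part (2) follows from
\eqref{inv} and the symmetry of the form.
\end{proof}

\begin{de}
A \emph{$\D$-form} of $V$ is a $\D$-submodule $A=\bigoplus_nA_n$ containing
$\vac$ and $\omega$, such that $A\cdot A\subset A$ and each $A_n$ is the
$\D$-span of a basis of $V_n$. It is \emph{self-dual} if
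$A=\{v\in V\mid (v,A)\subset\D\}$.
\end{de}

If $A$ is a $\D$-form, then $A_\F=\F\otimes_\D A$ is a vertex operator algebra
over $\F$.

\begin{lem}\label{simple}
If $A$ is a self-dual $\D$-form of $V$, then $A_\F$ is irreducible as a module
for itself. In particular, $A_\F$ is simple.
\end{lem}
\begin{proof}
The operators $L(-1)^k/k!\colon u\mapsto u_{-k-1}\vac$ preserve $A$, and by
self-duality so do their adjoints $L(1)^k/k!$. For $u\in A_n$ put
$$u^\dagger=(-1)^n\sum_{k\geq0}\Big(\frac{L(1)^k}{k!}u\Big)_{2n-k-1}.$$
This operator is the adjoint of $u_{-1}$. It lowers degrees by $n$ and sends
$v\in A_n$ to $(u,v)\vac$. Take a nonzero element of a submodule of $A_\F$,
and let $v$ be its homogeneous component of highest degree, say $n$. The Gram
matrix of $A_n$ is invertible over $\D$, so $(u,v)\neq0$ in $\F$ for some
$u\in A_n$. Applying $u^\dagger$, we find that the submodule contains $\vac$.
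\end{proof}

\section{Clifford algebras and $\D$-forms}

In this section we recall the fermionic realization of the irreducible
$L(\ha,0)$-modules, normalized so that no $\sqrt2$ occurs.

Consider operators $\psi(n)$, indexed either by $\Z+\ha$ or by $\Z$, with
$$\psi(m)\psi(n)+\psi(n)\psi(m)=2\delta_{m+n,0}.$$
In each case there is a Fock space generated by a vector $v$ with $\psi(n)v=0$
for $n>0$; in the second case we also require $\psi(0)v=v$. The monomials
$\psi(-n_1)\cdots\psi(-n_k)v$ with $n_1>\cdots>n_k>0$ form a basis, and we
call $k$ the length of the monomial. In the first case we write $v=\vac$ and
denote the even and odd parts of the Fock space by $N(0)$ and $N(\ha)$. In the
second case we denote the Fock space by $N(\se)$. Set
$$N=N(0)\oplus N(\tfrac12)\oplus N(\tfrac1{16}),\qquad
\psi(z)=\sum_n\psi(n)z^{-n-\ha}.$$

The following facts are standard \cite{KR,FFR,L2}. The space
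$N(0)\oplus N(\ha)$ is a vertex operator superalgebra with
$\omega=\frac14\psi(-\frac32)\psi(-\ha)\vac$, and $N(\se)$ is a module for it
twisted by the parity automorphism (no $\Z_2$-grading of $N(\se)$ is
required). Thus each $x\in N(0)\oplus N(\ha)$ has a vertex operator $Y(x,z)$
on $N$. We have
$$Y(\psi(-\tfrac12)\vac,z)=\psi(z),\qquad
[L(m),\psi(n)]=-(n+\tfrac m2)\psi(m+n),$$
and $N(h)\cong L(\ha,h)$ as modules for the Virasoro algebra.

Give $N$ the bilinear form for which the monomials are orthogonal and a
monomial $x$ of length $k$ has $(x,x)=2^k$. Then $\psi(n)^*=\psi(-n)$ and
$L(n)^*=L(-n)$. The difference $\psi(z)\psi(y)-{:}\psi(z)\psi(y){:}$ is
$2/(z-y)$ on $N(0)\oplus N(\ha)$ and $(zy)^{-1/2}(z+y)/(z-y)$ on $N(\se)$,
where ${:}\psi(0)\psi(0){:}=0$. Hence on all of $N$ we have
\begin{equation}\label{fermion}
\psi(z)^*=z^{-1}\psi(z^{-1}),\qquad
\big((z-y)\psi(z)\psi(y)\big)\big|_{z=y}=2.
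\end{equation}
Let $N_\D$ and $N(h)_\D$ be the $\D$-spans of the monomials in $N$ and
$N(h)$. They are self-dual, since $2$ is a unit of $\D$.

\begin{lem}\label{integral}
$N_\D$ is preserved by the coefficients of $Y(x,z)$ for
$x\in N(0)_\D\oplus N(\ha)_\D$, and by $L(\pm1)^k/k!$ for $k\geq0$. In
particular, $N(0)_\D$ is a self-dual $\D$-form of $L(\ha,0)$.
\end{lem}
\begin{proof}
Recall that $\binom aj\in\D$ for $a\in\D$. For a monomial $x'$ of $N$ and a
suitable $l\in\ha\Z$, weak associativity reads
$$(z_2+z_0)^lY(\psi(z_0)x,z_2)x'=(z_0+z_2)^l\psi(z_0+z_2)Y(x,z_2)x'.$$
Since $(z_2+z_0)^{-l}$ has coefficients in $\D$, the first claim follows by
induction on the length of $x$. Next, $e^{zL(1)}$ fixes the generating vectors
$v$ and conjugates $\psi(n)$ to $\sum_j\binom{-n-1/2}{j}z^j\psi(n+j)$. So
$L(1)^k/k!$ preserves $N_\D$, and by self-duality so does its adjoint.
\end{proof}

\section{Generators of $N(0)_\F$}

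We now identify the vertex operator algebra $N(0)_\F=\F\otimes_\D N(0)_\D$.
This is the only place where the prime $7$ plays a role.

\begin{prop}\label{generation}
If $\ch\F\neq2,7$, then $N(0)_\F$ is generated by $\omega$ and is isomorphic
to the simple Virasoro vertex operator algebra $L(\ha,0)_\F$.
\end{prop}
\begin{proof}
Let $U$ be the subalgebra generated by $\omega$. Write $a_i=\psi(-i-\ha)$ for
$i\in\Z$, and $u^s=a_sa_0\vac$ for $s\geq0$. Thus $u^0=0$ and $u^1=4\omega$.
For $i,j\geq0$ we have
\begin{equation}\label{mode}
(a_ia_j\vac)_{-1}=\sum_{k+l=i+j}\binom ki\binom lj{:}a_ka_l{:}\,,
\end{equation}
and the only nonzero term with $k,l\geq0$ is $a_ia_j$. The relation
$[L(-1),a_i]=(i+1)a_{i+1}$ gives the following identity in $N(0)_\D[[z,y]]$:
$$\sum_{i,j\geq0}z^iy^ja_ia_j\vac=e^{yL(-1)}\sum_{s\geq0}(z-y)^su^s.$$
The divided powers of $L(-1)$ preserve $U$. So if $u^s\in U$ for all $s<m$,
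then
\begin{equation}\label{translate}
a_ia_j\vac\equiv(-1)^j\binom mju^m\pmod U\qquad(i,j\geq0,\ i+j=m).
\end{equation}

Suppose that some $u^m$ is not in $U$, and take $m$ minimal. The case $j=m$ of
\eqref{translate} gives $-u^m\equiv(-1)^mu^m$. So $m$ is odd, and $n=m+1$ is
even and at least $4$. Let $s,t\geq1$ with $s+t=m-1$, and compute
$u^s_{-1}u^t\in U$ from \eqref{mode}. The term $a_sa_0$ contributes nothing,
because $a_0^2=0$. The four terms with $k$ or $l$ in $\{-1,-t-1\}$ give
$$\tfrac12u^s_{-1}u^t=\Big[\binom ms-(-1)^s\binom{m-1}s\Big]u^m
-\big[s+1-(-1)^s\big]a_{s+1}a_t\vac.$$
By \eqref{translate}, $a_{s+1}a_t\vac\equiv(-1)^s\binom m{s+1}u^m$. Using
$(s+1)\binom m{s+1}=m\binom{m-1}s$ and $u^m\notin U$, we obtain
\begin{equation}\label{binomial}
\binom n{s+1}=(-1)^sn\binom{n-2}s\quad\text{in }\F
\end{equation}
for $1\leq s\leq n-3$. This also holds trivially for $s=0$ and $s=n-2$, so
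$$(1+X)^n-1-X^n=nX(1-X)^{n-2}\quad\text{in }\F[X].$$
Setting $X=1$ and $X=-1$ gives $2^n=2$ and $2^nn=8$. Hence $n=4$ in $\F$. But
then the case $s=1$ of \eqref{binomial} says $6=-8$, contrary to
$\ch\F\neq2,7$.

Thus all $u^m$ lie in $U$, and by \eqref{translate} so do all $a_ia_j\vac$.
For a monomial $x$, \eqref{mode} shows that $(a_ia_j\vac)_{-1}x-a_ia_jx$ is a
combination of monomials no longer than $x$. Induction on the length gives
$U=N(0)_\F$. So $N(0)_\F$ is a highest weight module for the Virasoro algebra,
and it is irreducible by Lemmas \ref{simple} and \ref{integral}.
\end{proof}

\begin{rem}
{\rm The same proof shows that $\omega$ and $u^3$ generate $N(0)_\F$ if
$\ch\F=7$, which recovers the two generators of \cite[Theorem 5.1]{DLR}.
Indeed, if $u^3$ is added to the generators of $U$, then $n\geq6$, and the case
$s=3$ of \eqref{binomial} says $1=0$.}
\end{rem}

\section{Framed vertex operator algebras}

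A simple vertex operator algebra $V=\bigoplus_{n\geq0}V_n$ over $\F$ is
\emph{framed} if $\omega=\omega_1+\cdots+\omega_r$, where the $\omega_i$ are
mutually commuting Virasoro vectors of central charge $\ha$, each generating a
copy of $L(\ha,0)_\F$. From now on $V$ is framed over $\C$. The goal of this
section is Proposition \ref{pieces}.

For $h\in\{0,\ha,\se\}^r$ set $N(h)=N(h_1)\otimes\cdots\otimes N(h_r)$, with
the product bilinear form, and define $N(h)_\D$ likewise. We identify
$c\in\Z_2^r$ with its support, write $|c|$ for its weight, and regard $c/2$ as
an element of $\{0,\ha\}^r$. Let $c*h$ be obtained from $h$ by interchanging
$0$ and $\ha$ at the positions in $c$. The $\omega_i$ generate a subalgebra
$T_r\cong L(\ha,0)^{\otimes r}$. We use the following facts from \cite{DMZ}
and \cite[Section 2]{DGH}.
\begin{itemize}
\item[(a)] $V_0=\C\vac$, and $V=\bigoplus_hW_h\otimes N(h)$ as a $T_r$-module,
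with finite dimensional multiplicity spaces $W_h$.
\item[(b)] $\dim W_{c/2}\leq1$, and $C=\{c\mid W_{c/2}\neq0\}$ is an even
linear code.
\item[(c)] Let $V^d$ be the sum of the $W_h\otimes N(h)$ with
$\{i\mid h_i=\se\}=d$. Then $D=\{d\mid V^d\neq0\}$ is a linear code and
$V^d\cdot V^e\subset V^{d+e}$.
\item[(d)] The space of intertwining operators for $T_r$ of type
$\binom{N(h')}{N(c/2)\ N(h)}$ is one dimensional if $h'=c*h$, and zero
otherwise.
\end{itemize}
For $h'=c*h$, the space in (d) is spanned by
$$\Y(x_1\otimes\cdots\otimes x_r,z)=Y(x_1,z)\otimes\cdots\otimes Y(x_r,z).$$
Here the tensor product is the ordinary one, without signs.

We have $L(1)V_1=0$, because $\vac$ lies in the summand $T_r$, which has no
vectors of weight $1$. By \cite{L1} and the simplicity of $V$, there is a
bilinear form on $V$ as in Section 2. The adjoint of the $n$th Virasoro mode
of $\omega_i$ is the $(-n)$th. So the summands in (a) are mutually orthogonal,
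and the form on $W_h\otimes N(h)$ is the product of a nondegenerate symmetric
form on $W_h$ with the form on $N(h)$. Let $W$ be the orthogonal sum of the
$W_h$.

For $c\in C$ choose $e_c\in W_{c/2}$ with $(e_c,e_c)=1$, taking $e_0$ so that
$e_0\otimes\vac^{\otimes r}$ is the vacuum. By (d) there is an operator
$\rho(c)$ on $W$, mapping each $W_h$ to $W_{c*h}$, such that
\begin{equation}\label{rho}
Y(e_c\otimes x,z)(w\otimes x')=\rho(c)w\otimes\Y(x,z)x'
\end{equation}
for $x\in N(c/2)$, $w\in W_h$ and $x'\in N(h)$. The vacuum and creation
properties give $\rho(0)=1$ and $\rho(c)e_0=e_c$.

\begin{lem}\label{group}
Each $\rho(c)$ is an isometry of $W$, and $\rho(b)\rho(c)=\pm\rho(b+c)$ for
$b,c\in C$.
\end{lem}
\begin{proof}
Let $\psi_c\in N(c/2)$ be the tensor with factor $\psi(-\ha)\vac$ at the
positions in $c$ and $\vac$ elsewhere. The vector $E_c=e_c\otimes\psi_c$ has
weight $|c|/2$ and is killed by $L(1)$. Its vertex operator is
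$\rho(c)\otimes\psi_c(z)$, where $\psi_c(z)$ acts as $\psi(z)$ on the factors
in $c$. Note that $\psi_c(z)$ is nonzero on every $N(h)$. By \eqref{inv},
$Y(E_c,z)^*=(-1)^{|c|/2}z^{-|c|}Y(E_c,z^{-1})$, and by \eqref{fermion},
$\psi_c(z)^*=z^{-|c|}\psi_c(z^{-1})$. Therefore
$$\rho(c)^*=(-1)^{|c|/2}\rho(c).$$

By (b) we can write $\rho(b)e_c=\lambda e_{b+c}$ with $\lambda\in\C$. Put
$k=|b\cap c|$. By \eqref{rho},
$Y(E_b,z)E_c\in2^k\lambda z^{-k}E_{b+c}+z^{1-k}V[[z]]$. Associativity in $V$
then gives
$$\big((z-y)^kY(E_b,z)Y(E_c,y)\big)\big|_{z=y}=2^k\lambda\,Y(E_{b+c},y).$$
By \eqref{fermion}, the left side is $2^k\rho(b)\rho(c)\otimes\psi_{b+c}(y)$.
Hence $\rho(b)\rho(c)=\lambda\rho(b+c)$.

If $b=c$, then
$\lambda=(\rho(c)e_c,e_0)=(-1)^{|c|/2}(e_c,\rho(c)e_0)=(-1)^{|c|/2}$. So
$\rho(c)^*\rho(c)=1$. For arbitrary $b$ and $c$ it follows that
$\lambda^2=(\rho(b)e_c,\rho(b)e_c)=1$.
\end{proof}

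Thus $G=\{\pm\rho(c)\mid c\in C\}$ is a group of isometries of $W$. Its
elements have square $\pm1$, and any two of them commute or anticommute.

\begin{lem}\label{orbit}
If $W_h\neq0$, there is $w\in W_h$ such that $(w,w)=1$ and
$(gw,w)\in\{0,\pm1\}$ for all $g\in G$.
\end{lem}
\begin{proof}
Among the elements of $G$ which preserve $W_h$ and have square $1$, choose a
maximal commuting subset $H$. The elements of $H$ are self-adjoint, so their
common eigenspaces in $W_h$ are mutually orthogonal, and one of these contains
a vector $w$ with $(w,w)=1$. Let $g\in G$. If $g$ does not preserve $W_h$, it
maps $W_h$ into another $W_{h'}$, and $(gw,w)=0$. If $g^2=-1$, then $g^*=-g$,
and $(gw,w)=0$. If $g$ anticommutes with an element of $H$, then $gw$ and $w$
lie in different eigenspaces of that element, and again $(gw,w)=0$. In the
remaining case $g\in H$, so $gw=\pm w$.
\end{proof}

\begin{prop}\label{pieces}
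(1) $R=\bigoplus_{c\in C}e_c\otimes N(c/2)_\D$ is a stable self-dual $\D$-form
of $V^0$.

(2) For each $d\in D$ there is a stable $\D$-submodule $M$ of $V^d$ such that
$R\cdot M\subset M$, $(M,M)\subset\D$ and $\vac\in M\cdot M$.
\end{prop}
\begin{proof}
For any $w\in W_h$ set
$$M(w)=\sum_{c\in C}\rho(c)w\otimes N(c*h)_\D.$$
This module is stable by Lemma \ref{integral}, and $R\cdot M(w)\subset M(w)$
by \eqref{rho} and Lemmas \ref{integral} and \ref{group}. Now $R=M(e_0)$
contains $\vac$ and $\omega$, and it is spanned over $\D$ by an orthogonal
basis of $V^0$ consisting of homogeneous vectors $v$ with $(v,v)$ a power of
$2$. This proves (1).

For (2), take a nonzero summand $W_h\otimes N(h)$ of $V^d$, choose $w$ as in
Lemma \ref{orbit}, and let $M=M(w)$. Then $(gw,g'w)\in\{0,\pm1\}$ for all
$g,g'\in G$, so $(M,M)\subset\D$. Let $u=w\otimes x\in M$, where $x$ is the
tensor product of the monomials of lowest weight in the $N(h_i)$, and let $n$
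be the weight of $u$. Then $L(1)u=0$ and $(u,u)$ is a power of $2$. By
\eqref{inv}, $u_{2n-1}u=(-1)^n(u,u)\vac$. Hence $\vac\in M\cdot M$.
\end{proof}

\section{The $\D$-form of $V$}

It remains to multiply the modules of Proposition \ref{pieces} together. We
first show that each of them is its own inverse.

\begin{lem}\label{square}
For $M$ as in Proposition \ref{pieces}, $R\cdot M=M$ and $M\cdot M=R$.
\end{lem}
\begin{proof}
The first equality holds because $\vac\in R$. Since $M$ is stable, the skew
symmetry $Y(u,z)v=e^{zL(-1)}Y(v,-z)u$ gives $M\cdot R\subset M$. By Lemma
\ref{product},
$$(M\cdot M,R)=(M,M\cdot R)\subset\D.$$
As $M\cdot M\subset V^0$ and $R$ is self-dual, we get $M\cdot M\subset R$.
Conversely, $\vac\in M\cdot M$ gives
$R\subset R\cdot(M\cdot M)=(R\cdot M)\cdot M=M\cdot M$.
\end{proof}

\begin{thm}\label{main}
Every framed vertex operator algebra $V$ over $\C$ has a self-dual $\D$-form
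$V_\D$ containing the frame. For every field $\F$ with $\ch\F\neq2$, the
vertex operator algebra $V_\F=\F\otimes_\D V_\D$ is simple. If moreover
$\ch\F\neq7$, then $V_\F$ is a framed vertex operator algebra over $\F$.
\end{thm}
\begin{proof}
For a $\D$-submodule $P$ of $V$, let $\mu(P)$ be the map $Q\mapsto P\cdot Q$ on
the set of $\D$-submodules of $V$. By Lemma \ref{product}(1) these maps
commute, and $\mu(P)\mu(Q)=\mu(P\cdot Q)$. Fix a basis $d^1,\dots,d^k$ of $D$
and modules $M_j\subset V^{d^j}$ as in Proposition \ref{pieces}. For
$d=\sum_{j\in J}d^j$ define
$$\mu_d=\mu(R)\prod_{j\in J}\mu(M_j),\qquad V^d_\D=\mu_dR\subset V^d,\qquad
V_\D=\bigoplus_{d\in D}V^d_\D.$$
Then $V_\D$ is graded and $V^0_\D=R\cdot R=R$. Lemmas \ref{square} and
\ref{product}(2) give
\begin{equation}\label{mu}
\mu_d\mu_e=\mu_{d+e},\qquad(\mu_dP,Q)=(P,\mu_dQ).
\end{equation}
Since $\mu(V^d_\D)=\mu_d\mu(R)=\mu_d$, we conclude that
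$$V^d_\D\cdot V^e_\D=\mu_d\mu_eR=V^{d+e}_\D,\qquad
(V^d_\D,V^d_\D)=(R,\mu_0R)=\D.$$
So $V_\D$ is closed under all products, and the bilinear form is $\D$-valued
on it.

Let $v\in V^d$ and put $P=\mu_d(\D v)\subset V^0$. By \eqref{mu},
$$v\in R\cdot\D v=\mu_dP.$$
Since $R$ spans $V^0$ over $\C$, this shows that $v$ is in the complex span of
$\mu_dR=V^d_\D$. If in addition $(v,V^d_\D)\subset\D$, then
$(P,R)=(\D v,V^d_\D)\subset\D$. In that case $P\subset R$, and so
$v\in\mu_dR=V^d_\D$. The $V^d$ being mutually orthogonal, $V_\D$ spans $V$ and
equals its dual.

In particular, $V_\D\cap V_n$ contains a basis of $V_n$ and lies in the
$\D$-span of the dual basis. As $\D$ is a principal ideal domain,
$V_\D\cap V_n$ is free of rank $\dim V_n$. Hence $V_\D$ is a self-dual
$\D$-form, and $V_\F$ is simple by Lemma \ref{simple}.

Finally, $e_0\otimes N(0)_\D^{\otimes r}$ contains the $\omega_i$ and is a
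direct summand of the $\D$-module $V_\D$. So $N(0)_\F^{\otimes r}$ is a
subalgebra of $V_\F$. The images of the $\omega_i$ are the Virasoro vectors of
its tensor factors; they commute and have sum $\omega$. If $\ch\F\neq7$, each
of them generates a copy of $L(\ha,0)_\F$ by Proposition \ref{generation}.
Thus $V_\F$ is framed.
\end{proof}

\begin{thebibliography}{DGH}

\bibitem[BR]{BR} R. Borcherds and A. Ryba, Modular moonshine II,
\emph{Duke Math. J.} {\bf 83} (1996), 435--459.

\bibitem[C]{C} S. Carnahan, A self-dual integral form of the moonshine module,
\emph{SIGMA} {\bf 15} (2019), 030.

\bibitem[DG]{DG} C. Dong and R. Griess, Integral forms in vertex operator
algebras which are invariant under finite groups, \emph{J. Algebra} {\bf 365}
(2012), 184--198.

\bibitem[DGH]{DGH} C. Dong, R. Griess and G. H\"ohn, Framed vertex operator
algebras, codes and the moonshine module, \emph{Comm. Math. Phys.} {\bf 193}
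(1998), 407--448.

\bibitem[DLR]{DLR} C. Dong, C. H. Lam and L. Ren, Cliffold algebras, modular
Virasoro vertex operator algebras and $\Z[\ha]$-forms, arXiv:1709.04167.

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the
Virasoro algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.}
{\bf 56}, Part 2 (1994), 295--316.

\bibitem[DR]{DR} C. Dong and L. Ren, Vertex operator algebras associated to
the Virasoro algebra over an arbitrary field, \emph{Trans. Amer. Math. Soc.}
{\bf 368} (2016), 5177--5196.

\bibitem[FFR]{FFR} A. Feingold, I. Frenkel and J. Ries, \emph{Spinor
Construction of Vertex Operator Algebras, Triality, and $E_8^{(1)}$},
Contemp. Math. {\bf 121}, Amer. Math. Soc., 1991.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math.
Soc.} {\bf 104} (1993).

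\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex
Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[KR]{KR} V. Kac and A. Raina, \emph{Bombay Lectures on Highest Weight
Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem[LY]{LY} C. H. Lam and H. Yamauchi, On the structure of framed vertex
operator algebras and their pointwise frame stabilizers, \emph{Comm. Math.
Phys.} {\bf 277} (2008), 237--285.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator
Algebras and Their Representations}, Progr. Math. {\bf 227}, Birkh\"auser,
2004.

\bibitem[L1]{L1} H. Li, Symmetric invariant bilinear forms on vertex operator
algebras, \emph{J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.

\bibitem[L2]{L2} H. Li, Local systems of twisted vertex operators, vertex
operator superalgebras and twisted modules, \emph{Contemp. Math.} {\bf 193}
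(1996), 203--236.

\bibitem[Mc]{Mc} R. McRae, Integral forms for tensor powers of the Virasoro
vertex operator algebra $L(\ha,0)$ and their modules, arXiv:1410.5676.

\bibitem[M]{M} M. Miyamoto, Representation theory of code vertex operator
algebra, \emph{J. Algebra} {\bf 201} (1998), 115--150.

\end{thebibliography}
\end{document}
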